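# Sharp instrumental inequalities for multivalued instruments and general outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An instrumental variable can be refuted by data, but the full set of refuting inequalities has been known explicitly only for binary instruments, or for binary treatments with binary outcomes. We show that for any number of instrument levels, one finite list of integral inequalities is necessary and sufficient for every finite treatment and every outcome space. For a three-valued instrument we give the list in closed form. It has five families, none of which can be dropped. In general the coefficients must grow doubly exponentially in the number of instrument levels, even for a binary treatment. We also derive sharp bounds on average effects.

## 1 Introduction

In many experiments the assignment has more than two levels and compliance is imperfect. For example, officers in the Minneapolis domestic violence experiment were randomized to one of three responses, and often chose another. Using the assignment as an instrument requires that it affect the outcome only through the treatment received. This assumption cannot be verified, but it can be refuted. The problem, which goes back to Pearl (1995), is to find all the ways in which the observed data distribution can refute it.

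Pearl gave a necessary inequality. Bonet (2001) showed that it is insufficient for a three-valued instrument and found another. Poderini et al. (2019) obtained further inequalities from exclusivity graphs. Kédagni and Mourifié (2020) gave a system that is sharp when treatment and outcome are both binary. Song et al. (2024) showed that this system is not sharp in general. They characterized the categorical model by the feasibility of a linear system in the joint distribution of the potential outcomes.

For binary instruments, sharp conditions with general outcomes are available (Kitagawa, 2021; Kwon and Roth, 2024; Miranda, 2026). Kaido and Ponomarev (2025) gave a general half-space description that reduces to explicit inequalities under a regularity condition. The condition covers binary instruments and monotone compliance, but can fail under exclusion alone. Boushehrian et al. (2026) listed the sharp inequalities and bounds for a binary instrument and treatment, and proved that their number is exponential in the number of outcome levels. They left multivalued instruments open.

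We approach this problem through an idea that Wang, Richardson and Zhou (2017) developed for multiarm trials with truncation by death. They test a null hypothesis about non-identifiable principal strata by asking whether several feasible regions can be satisfied simultaneously. This detects more than examining each region separately, even with unlimited data. They remarked that their method might partially test an exclusion restriction with binary exposure. We observe that each treatment level defines a truncation problem, and that an instrument is compatible with the data exactly when all these problems are simultaneously feasible.

Two difficulties arise. Firstly, without monotonicity the stratum proportions are not identified, so the strata cannot be removed one at a time as in their step-down test. Secondly, simultaneous feasibility is expressed by a continuum of inequalities. We show that the ones that matter do not depend on the outcome space, and involve a bounded number of treatment levels.

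Section 2 sets out the model. Section 3 gives a finite sharp list for any number of arms, and Section 4 computes it for three arms. Section 5 determines how large the coefficients must be. Section 6 treats bounds, Section 7 gives an illustration, and Section 8 concludes. Proofs are in the Supplementary Materials.

## 2 Framework

### 2.1 Data structure and assumptions

The instrument $Z$ takes each value in $[Q]=\{1,\dots,Q\}$, $Q\ge2$, with positive probability. We call these values arms. The treatment $X$ takes values in a finite set $\mathcal X$ with $K\ge2$ levels. The outcome $Y$ takes values in an arbitrary measurable space $\mathcal Y$.

**Assumption 1** (Consistency and exclusion): There are potential treatments $X(z)$ and potential outcomes $Y(x)$ with $X=X(Z)$ and $Y=Y(X)$.

**Assumption 2** (Random assignment): $Z$ is independent of $(X(z),Y(x);\ z\in[Q],\ x\in\mathcal X)$.

Let $P$ be the conditional distribution of $(X,Y)$ given $Z$. Let $p_z(x,\cdot)$ be the density of $P(X=x,Y\in\cdot\mid Z=z)$ with respect to $\mu=\sum_zP(Y\in\cdot\mid Z=z)$, and let $p(x,y)=(p_1(x,y),\dots,p_Q(x,y))$. For a positively homogeneous function $F$ on $\mathbb R_+^Q$, write
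$$\langle F\rangle_x=\int F\{p(x,y)\}\,d\mu(y).$$
This does not depend on the dominating measure. For a discrete outcome it is a sum over $y$, with $p_z(x,y)=P(X=x,Y=y\mid Z=z)$.

### 2.2 Principal strata and questions

The principal stratum (Frangakis and Rubin, 2002) is $G=(X(1),\dots,X(Q))$. For $g\in\mathcal X^Q$, let $S_x(g)=\{z:g_z=x\}$. The outcome $Y(x)$ is seen in arm $z$ only if $z\in S_x(G)$. Thus receiving $x$ plays the role of survival, and exclusion says that the arm has no effect among survivors.

**Definition 1:** $P$ is *compatible* if it arises from some distribution satisfying Assumptions 1 and 2. A set of conditions on $P$ is *sharp* if it holds exactly when $P$ is compatible.

We ask three questions.

1. For fixed $Q$, is there a finite sharp list of inequalities that serves all treatment and outcome spaces?
2. What is the list when $Q=3$?
3. Can it remain simple as $Q$ grows?

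## 3 Testing an instrument with any number of levels

### 3.1 Simultaneous feasibility of the stratum proportions

Let $\mathcal W$ be the set of families $(w_{x,S})$ of non-negative measurable functions, indexed by $x\in\mathcal X$ and non-empty $S\subseteq[Q]$, such that
$$\sum_{S\ni z}w_{x,S}(y)=p_z(x,y)\quad\text{for all }x,z\text{ and almost all }y.$$
The function $w_{x,S}$ is a candidate subdensity of $Y(x)$ among subjects with $S_x(G)=S$. For each $x$, the vectors $(\int w_{x,S}\,d\mu)_S$ form the feasible region for the proportions of these coarsened strata. Call $w\in\mathcal W$ and a distribution $\pi$ on $\mathcal X^Q$ *matched* if
$$\int w_{x,S}\,d\mu=\pi\{g:S_x(g)=S\}\quad\text{for all }x\text{ and all }S\neq\emptyset .$$

All set functions on $[Q]$ below vanish at $\emptyset$. We identify $a\in\mathbb R^Q$ with the additive set function $a(S)=\sum_{z\in S}a_z$. The *envelope* of a set function $f$ is
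$$\hat f(p)=\min\Big\{\sum_{S\ne\emptyset}f(S)w_S:\ w\ge0,\ \sum_{S\ni z}w_S=p_z\ \forall z\Big\}=\max\{a\cdot p:\ a(S)\le f(S)\ \forall S\},\tag{1}$$
where the equality is linear programming duality. For a family $h=(h_x)_{x\in\mathcal X}$ of set functions, put
$$\kappa_{\mathcal X}(h)=\max_{g\in\mathcal X^Q}\sum_xh_x\{S_x(g)\},\qquad V(h)=\sum_x\langle\hat h_x\rangle_x-\kappa_{\mathcal X}(h).$$

**Lemma 1:** The following are equivalent: (i) $P$ is compatible; (ii) a matched pair exists; (iii) $V(h)\le0$ for every $h$.

For $Q=2$, Kwon and Roth (2024) and Miranda (2026) make a corresponding reduction to stratum proportions.

### 3.2 A finite list of inequalities

Let $r=Q(Q-1)$. A *template* is a tuple $h=(h_1,\dots,h_r)$ of set functions. Let $\kappa(h)$ be the maximum of $\sum_lh_l(S_l)$ over pairwise disjoint, possibly empty, subsets $S_1,\dots,S_r$ of $[Q]$. Adding treatment levels of probability zero does not affect compatibility, so we may suppose that there are more than $r$ levels. The template then stands for the inequalities
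$$\sum_{l=1}^r\langle\hat h_l\rangle_{x_l}\le\kappa(h)\quad\text{for all distinct }x_1,\dots,x_r.\tag{2}$$

**Theorem 1:** For each $Q$ there is a finite list $\mathcal H_Q$ of integer-valued templates such that, for every finite $\mathcal X$ and every $\mathcal Y$, $P$ is compatible if and only if (2) holds for all $h\in\mathcal H_Q$. The entries of the templates are at most $(L\cdot Q!)^L$ in absolute value, where $L=r(2^Q-1)$.

The proof constructs $\mathcal H_Q$ as the set of rays of an explicit hyperplane arrangement.

**Remark 1:** Theorem 1 does not contradict the exponential lower bound of Boushehrian et al. (2026), which counts linear inequalities. Each template takes a separate maximum at every $y$, and so represents exponentially many of them. For fixed $Q$ and $K$, the whole list can be checked with a number of operations linear in $|\mathcal Y|$.

## 4 The sharp test for a three-valued instrument

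Let $Q=3$, and let $\{i,j,k\}=\{1,2,3\}$ throughout. Define
$$\begin{aligned}
A(p)&=\max(p_1,p_2,p_3), & A_i(p)&=\max(p_j,p_k),\\
B_i(p)&=\max(p_i,\ p_j+p_k), & C_i(p)&=\max(p_1+p_2+p_3,\ 2p_j,\ 2p_k),\\
D_i(p)&=\max(p_i+2p_j+2p_k,\ 3p_i,\ 3p_j+p_k,\ p_j+3p_k),\quad & E(p)&=\max(p_1+p_2+p_3,\ 2p_1,\ 2p_2,\ 2p_3).
\end{aligned}$$

**Theorem 2:** Suppose $Q=3$. For every finite $\mathcal X$ and every $\mathcal Y$, $P$ is compatible if and only if, for all $x\ne x'$ and all $i$,
$$\langle A\rangle_x\le1,\tag{I1}$$
$$\langle B_i\rangle_x+\langle A_i\rangle_{x'}\le2,\tag{I2}$$
$$\langle C_i\rangle_x+\langle B_i\rangle_{x'}\le3,\tag{I3}$$
$$\langle D_i\rangle_x+\langle C_i\rangle_{x'}\le5,\tag{I4}$$
$$2\langle E\rangle_x+\langle E\rangle_{x'}\le6.\tag{I5}$$
If $K=2$, then (I1)–(I3) suffice. None of the five families follows from the other four when $K\ge3$, and none of (I1)–(I3) follows from the other two when $K=2$.

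Family (I1) is Pearl's inequality, and (I2) is the form that Bonet's inequality takes for general outcomes. To our knowledge (I3)–(I5) are new.

**Remark 2:** Pearl's inequality examines one treatment level at a time. The other families compare the feasible regions of two levels. For example, when $K=2$, (I3) reads
$$\langle(p_j-p_i-p_k)_+\rangle_x+\langle(p_k-p_i-p_j)_+\rangle_x\le\langle\min(p_i,p_j+p_k)\rangle_{x'}.$$
The left side is a lower bound on the proportion who take $x$ only in arm $j$ or only in arm $k$. These subjects take $x'$ in arm $i$ and in one other arm. The right side is an upper bound on the proportion who can do so.

Table 1 proves the last sentence of Theorem 2. Each row violates exactly one family, and the first three rows have a binary treatment. Unused treatment levels can be added without changing the maxima.

**Table 1.** Each string lists $N\,p_1(x,y)$, $N\,p_2(x,y)$, $N\,p_3(x,y)$ for one value of $y$. The last five columns give $N$ times the largest left side in each family. The bounds are $N,2N,3N,5N,6N$, and violations are in bold.

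| $N$ | $x=0$ | $x=1$ | $x=2$ | I1 | I2 | I3 | I4 | I5 |
|---|---|---|---|---|---|---|---|---|
| 2 | 110, 101, 011 | | | **3** | 4 | 6 | 10 | 12 |
| 3 | 100, 022 | 110, 101 | | 3 | **7** | 9 | 15 | 16 |
| 7 | 222, 020, 002 | 333, 200 | | 6 | 14 | **22** | 35 | 41 |
| 8 | 333, 200, 010, 001 | 222, 020, 002 | 100 | 7 | 16 | 24 | **41** | 48 |
| 6 | 111, 100, 020, 002 | 200, 020, 002 | 211 | 6 | 11 | 18 | 30 | **38** |

## 5 The size of the sharp inequalities

One might hope that Theorem 2 extends to a system with small coefficients for every $Q$. It does not. Let $H_Q$ be the smallest number such that some list of integer templates, with entries at most $H_Q$ in absolute value, is sharp for all $\mathcal X$ and $\mathcal Y$.

**Theorem 3:** Let $Q\ge6$ and $T=2^{Q-6}$.

1. Suppose $K=2$ and $|\mathcal Y|=2^{Q-2}$. Consider any finite system of linear inequalities in the cell probabilities, with integer coefficients, that is sharp together with non-negativity and normalization. Then some coefficient has absolute value at least $2^T/(4Q)$.
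2. $H_Q\ge2^T/4$. Hence, by Theorem 1, $\log_2\log_2H_Q=Q+O(\log Q)$.

Part 1 concerns all linear descriptions of the model, whether or not they come from templates.

## 6 Sharp bounds on causal effects

Let $\tau=\sum_xE[\varphi_x\{Y(x)\}]$, with each $\varphi_x$ bounded and measurable. Average treatment effects on bounded outcomes have this form. Put $\psi_x=\sup\varphi_x-\varphi_x$. Let $h_x^y$ be the set function equal to $h_x(S)+\psi_x(y)$ for $S\ne\emptyset$.

**Theorem 4:** If $P$ is compatible, the sharp upper bound on $\tau$ is
$$\sum_x\sup\varphi_x-\sup_h\Big[\sum_x\int\widehat{h_x^y}\{p(x,y)\}\,d\mu(y)-\kappa_{\mathcal X}(h)\Big].\tag{3}$$
If $|\mathcal Y|=M<\infty$, the supremum over $h$ is attained in a finite set that does not depend on $P$. For fixed $Q$ and $K$ this set has $O(M^{K(2^Q-1)})$ elements.

The lower bound follows on replacing $\varphi_x$ by $-\varphi_x$. For finite outcomes, (3) is thus a formula of size polynomial in $M$. By contrast, a minimum of linear expressions needs exponentially many terms (Boushehrian et al., 2026).

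## 7 Data illustration

Table 2 gives the Minneapolis data as tabulated by Song et al. (2024). At the empirical distribution, the largest left sides of (I1)–(I5) are $0.989$, $1.945$, $2.756$, $4.690$ and $5.512$. The bounds are $1,2,3,5$ and $6$. By Theorem 2, the empirical distribution satisfies every testable implication of Assumptions 1 and 2.

**Table 2.** Numbers of cases without / with a repeat offence.

| | $X$ = Arrest | $X$ = Advise | $X$ = Separate |
|---|---|---|---|
| $Z$ = Arrest | 81 / 10 | 0 / 0 | 1 / 0 |
| $Z$ = Advise | 15 / 3 | 69 / 15 | 3 / 3 |
| $Z$ = Separate | 21 / 5 | 4 / 1 | 62 / 20 |

## 8 Discussion

The form of the sharp instrumental inequalities is governed by the number of arms alone. Beyond a fixed finite list, richer outcomes and treatments produce no new templates. The same results apply to the hypothesis of full mediation (Kwon and Roth, 2024) in a multiarm trial, with $X$ as the mediator.

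We have displayed the list only for $Q=3$. For larger $Q$ it is given by a finite construction, and Theorem 3 limits how simple it can be. For outcomes with infinite support, (3) still requires a finite-dimensional concave maximization. Our results concern the population distribution, and we have not studied finite-sample inference.

Some of our tools are borrowed. The regions on which an envelope is linear are those of the secondary fan (Gelfand, Kapranov and Zelevinsky, 1994; Billera and Sturmfels, 1992). Step 1 in the proof of Theorem 2 uses the prices of the assignment game (Shapley and Shubik, 1971). Repeated doubling is a standard way of forcing large coefficients. Zambrini Cruzeiro and Gisin (2026) bound the number of settings in a Bell facet, which parallels our bound on the number of treatment levels in a template.

## References

Billera, L. J. and Sturmfels, B. (1992). Fiber polytopes. *Ann. Math.* 135, 527–549.

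Bonet, B. (2001). Instrumentality tests revisited. *Proc. 17th Conf. Uncertainty in Artificial Intelligence*.

Boushehrian, A., Badri, M. R., Akbari, S. and Kiyavash, N. (2026). Fundamental limits and optimal methods for sharp analytical causal bounds in instrumental variable models. arXiv:2604.12802.

Frangakis, C. E. and Rubin, D. B. (2002). Principal stratification in causal inference. *Biometrics* 58, 21–29.

Gelfand, I. M., Kapranov, M. M. and Zelevinsky, A. V. (1994). *Discriminants, Resultants, and Multidimensional Determinants*. Birkhäuser.

Kaido, H. and Ponomarev, K. (2025). Testing exclusion and shape restrictions in potential outcomes models. arXiv:2512.20851.

Kédagni, D. and Mourifié, I. (2020). Generalized instrumental inequalities: testing the instrumental variable independence assumption. *Biometrika* 107, 661–675.

Kitagawa, T. (2021). The identification region of the potential outcome distributions under instrument independence. *J. Econometrics* 225, 231–253.

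Kwon, S. and Roth, J. (2024). Testing mechanisms. arXiv:2404.11739.

Miranda, R. E. (2026). On the falsification of instrumental variable models for heterogeneous treatment effects. arXiv:2601.14464.

Pearl, J. (1995). On the testability of causal models with latent and instrumental variables. *Proc. 11th Conf. Uncertainty in Artificial Intelligence*.

Poderini, D., Chaves, R., Agresti, I., Carvacho, G. and Sciarrino, F. (2019). Exclusivity graph approach to instrumental inequalities. arXiv:1909.09120.

Shapley, L. S. and Shubik, M. (1971). The assignment game I: the core. *Int. J. Game Theory* 1, 111–130.

Sion, M. (1958). On general minimax theorems. *Pacific J. Math.* 8, 171–176.

Song, Y., Guo, F. R., Chan, K. C. G. and Richardson, T. S. (2024). The categorical instrumental variable model: characterization, partial identification, and statistical inference. arXiv:2405.09510.

Wang, L., Richardson, T. S. and Zhou, X.-H. (2017). Causal analysis of ordinal treatments and binary outcomes under truncation by death. *J. R. Statist. Soc. B* 79, 719–735.

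Zambrini Cruzeiro, E. and Gisin, N. (2026). How many settings can a tight Bell inequality require? arXiv:2611.37893.

---

# Supplementary Materials

## Proofs of theorems and lemmas

We use three consequences of the definitions.

- The envelope $\hat f$ is non-decreasing in $f$.
- Adding an additive function $a$ to $f$ adds $a\cdot p$ to $\hat f(p)$.
- Adding the same $a$ to every $h_x$ leaves $V(h)$ unchanged, because both of its terms increase by $\sum_za_z$.

### A. Proof of Lemma 1

Suppose $P$ is compatible. For $z\in S$, the measure $\Pr\{S_x(G)=S,\ Y(x)\in\cdot\}$ is dominated by $P(X=x,Y\in\cdot\mid Z=z)$. It therefore has a density $w_{x,S}$. These densities belong to $\mathcal W$ and are matched with the distribution of $G$.

Conversely, let $(w,\pi)$ be matched. Draw $G$ from $\pi$. Given $G$, draw the $Y(x)$ independently, with densities proportional to $w_{x,S_x(G)}$. If $S_x(G)=\emptyset$, give $Y(x)$ any fixed value. Draw $Z$ independently. The subdensity of $\{X(z)=x,\ Y(x)=y\}$ is $\sum_{S\ni z}w_{x,S}(y)=p_z(x,y)$. Thus (i) and (ii) are equivalent.

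For bounded measurable functions $\psi_x$, consider
$$\Lambda(w,\pi;h)=\sum_{x}\sum_{S\ne\emptyset}\Big[\int\{\psi_x+h_x(S)\}w_{x,S}\,d\mu-h_x(S)\,\pi\{g:S_x(g)=S\}\Big].$$
Since $0\le w_{x,S}\le1$ and $\mu$ is finite, $\mathcal W$ is a bounded closed convex subset of a Hilbert space, and so is weakly compact. It is non-empty, since all mass can be put on singletons.

Sion's (1958) theorem permits exchanging the minimum over a compact convex set with the supremum over a convex set, for a function that is continuous and affine in each argument. The supremum of $\Lambda$ over $h$ is infinite unless $(w,\pi)$ is matched. For fixed $h$, the minimum over $w$ can be taken separately at each $y$. A measurable minimizer is obtained by choosing the first optimal basis of (1) in a fixed order. Hence
$$\min_{(w,\pi)\text{ matched}}\sum_{x,S}\int\psi_xw_{x,S}\,d\mu=\sup_h\Big[\sum_x\int\widehat{h^y_x}\{p(x,y)\}\,d\mu(y)-\kappa_{\mathcal X}(h)\Big],\tag{S1}$$
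where a minimum over the empty set is $+\infty$. Taking $\psi_x=0$ shows that (ii) and (iii) are equivalent. ∎

### B. Proof of Theorem 1

Inequality (2) is the case of Lemma 1(iii) in which $h_x=0$ outside $\{x_1,\dots,x_r\}$. It is therefore necessary. For sufficiency, suppose $V(h)>0$ for some $h$.

*Step 1: reduction to $r$ levels.* Choose a set $R$ of $r$ levels that contains, for each $z$, $Q-1$ levels with the largest values of $h_x(\{z\})$. Let $c_z=\max_{x\notin R}h_x(\{z\})$. Replace $h_x$ by $c$ for every $x\notin R$. No envelope decreases, since $\hat h_x(p)\le c\cdot p$ for these levels.

We claim that $\kappa_{\mathcal X}$ does not increase. Given $g$, remove the arms assigned outside $R$ and put them back one at a time. For arm $z$ there are at least $Q$ levels with $h_x(\{z\})\ge c_z$, and at most $Q-1$ levels are occupied. Put $z$ in an unoccupied one. The old value of the resulting stratum is at least the new value of $g$, which proves the claim.

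Subtracting $c$ from every $h_x$ now gives a template that violates (2).

*Step 2: reduction to a finite list.* A basis of (1) is a collection $\mathcal B$ of $Q$ subsets whose incidence matrix $U$ is invertible. The reduced cost of $S\notin\mathcal B$ is $f(S)-f_{\mathcal B}^{\top}U^{-1}1_S$. After multiplication by $|\det U|$, this is a linear form in $f$ with integer coefficients bounded by $Q!$.

In the space $\mathbb R^L$ of templates, take the zero sets of the following non-zero linear forms:

- the reduced costs of each $h_l$, for every $\mathcal B$ and $S$;
- the differences between two of the sums that define $\kappa(h)$;
- the coordinates.

These hyperplanes depend only on $Q$. They divide $\mathbb R^L$ into pointed closed cones, and $\kappa$ is linear on each cone.

Fix a cone, an interior point of it, an index $l$ and a vector $p\in\mathbb R^Q_+$. At this point, problem (1) for $h_l$ has a feasible basis with non-negative reduced costs. The reduced costs remain non-negative throughout the cone, so the basis remains optimal. Thus $\hat h_l(p)$ is linear in $h$ on the cone, for every $p$. It follows that both sides of (2) are linear on each cone, whatever $P$ is. If (2) fails at some point of a cone, it fails on an extreme ray.

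Each extreme ray solves $L-1$ independent equations with integer coefficients bounded by $Q!$. By Cramer's rule it has an integer generator with entries bounded by $(L-1)!\,(Q!)^{L-1}$. Let $\mathcal H_Q$ consist of these generators. ∎

### C. Proof of Theorem 2

For $\delta\in[0,1]^3$, let $\alpha_i(\delta)=\max(\delta_j,\delta_k)$ and
$$\kappa_\delta=1+\sum_i\alpha_i(\delta)-\sum_i\delta_i=1+\max_i\delta_i-\min_i\delta_i .$$
Define
$$f_\delta(\{i\})=\alpha_i(\delta),\qquad f_\delta(\{j,k\})=\alpha_j(\delta)+\alpha_k(\delta)-\delta_i,\qquad f_\delta([3])=\kappa_\delta .$$
Write $1-\delta$ for the vector with entries $1-\delta_i$. Then $\kappa_{1-\delta}=\kappa_\delta$ and
$$\alpha_i(1-\delta)=\alpha_i(\delta)+1-\delta_j-\delta_k.\tag{S2}$$
It follows that $f_\delta(S)+f_{1-\delta}(S^c)=\kappa_\delta$ for all $S$, and that $f_\delta$ is non-decreasing in $S$. By Lemma 1, every compatible $P$ satisfies
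$$V_{xx'}(\delta):=\langle\hat f_\delta\rangle_x+\langle\hat f_{1-\delta}\rangle_{x'}-\kappa_\delta\le0\qquad(x\neq x').\tag{S3}$$
Steps 1 and 2 show that (S3) is also sufficient. Steps 3 to 5 reduce it to (I1)–(I5).

*Step 1: two levels suffice.* Suppose $V(h)>0$. We find levels $x\ne x'$, set functions $f,f'$ and a number $\kappa$ such that
$$f(S)+f'(S')\le\kappa\ \text{ for all disjoint }S,S',\qquad\langle\hat f\rangle_x+\langle\hat f'\rangle_{x'}>\kappa.\tag{S4}$$
If $K=2$, it is enough to add to both components of $h$ an additive function large enough to make them non-decreasing.

If $K\ge3$, consider assigning the three arms to distinct levels, with weight $h_t(\{z\})$ for assigning arm $z$ to level $t$. Duality for the assignment problem gives numbers $u_z$ and $\rho_t\ge0$ with
$$h_t(\{z\})\le u_z+\rho_t,\qquad\sum_zu_z+\sum_t\rho_t\le\kappa_{\mathcal X}(h).$$
Moreover $\rho$ vanishes outside the three levels of an optimal assignment. Subtract the smallest of these three values of $\rho$ from each of them, and add it to each $u_z$. The displayed inequalities still hold, and $\rho$ now vanishes outside two levels $x,x'$.

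Let $c_z=\max_{t\ne x,x'}h_t(\{z\})\le u_z$, and replace $h_t$ by $c$ for $t\ne x,x'$. No envelope decreases. Nor does $\kappa_{\mathcal X}$ increase, for the following reasons.

- A stratum with no arm outside $\{x,x'\}$ keeps its value.
- If exactly one arm $z$ is outside, the new value is the old value of the stratum with $z$ moved to a level attaining $c_z$.
- If at least two arms are outside, the new value is at most $\sum_zu_z+\rho_x+\rho_{x'}$.

Subtracting $c$ from every component gives (S4).

*Step 2: reduction to the cube.* We modify $f,f'$ and $\kappa$ without decreasing the violation in (S4).

Replace $f(S)$ by $\max_{S'\subseteq S}f(S')$, raise $f([3])$ to $\kappa$, and raise $f'(S)$ to $\kappa-f(S^c)$. Both functions are now non-decreasing. From here on we maintain the identity $f(S)+f'(S^c)=\kappa$. Write $\alpha_i=f(\{i\})$ and $\beta_i=f'(\{i\})$.

If $f(\{j,k\})>\alpha_j+\alpha_k$, lower it to $\alpha_j+\alpha_k$. This leaves $\hat f$ unchanged, since mass on a pair can be moved to its two singletons. It raises $\beta_i$ and preserves monotonicity. Do this for each pair, and then do the same for $f'$. The second round only raises the $\alpha_i$, so at the end
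$$\delta_i:=\alpha_j+\alpha_k+\beta_i-\kappa\ge0,\qquad\delta_i':=\beta_j+\beta_k+\alpha_i-\kappa\ge0 .$$
The sum $\theta=\delta_i+\delta_i'$ does not depend on $i$.

Monotonicity gives $0\le f(\{i,j\})-f(\{j\})=\alpha_i-\delta_k$. Hence $\eta_i=\alpha_i-\max(\delta_j,\delta_k)\ge0$. Subtract the additive function $\eta$ from $f$ and $f'$, and subtract $\sum_i\eta_i$ from $\kappa$. This leaves $\delta$ and $\delta'$ unchanged. It increases the violation by $\sum_i\eta_iq_i\ge0$, where
$$q_i=P(X\notin\{x,x'\}\mid Z=i).$$

Now $\alpha_i=\max(\delta_j,\delta_k)$. Since $\beta_i-\alpha_i=\delta'_j-\delta_k=\theta-\delta_j-\delta_k$, we also have
$$\beta_i=\max(\delta_j',\delta_k'),\qquad\kappa=\theta+\sum_i\alpha_i-\sum_i\delta_i .$$
If $\theta=0$, then $f$, $f'$ and $\kappa$ vanish, and there is no violation. So we may scale to $\theta=1$. Then $(f,f',\kappa)=(f_\delta,f_{1-\delta},\kappa_\delta)$, and (S3) fails.

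*Step 3: the envelope of $f_\delta$.* Let $s=\delta_1+\delta_2+\delta_3$. Writing $t_i=w_{\{j,k\}}$ and $v=w_{[3]}$ in (1) gives $\hat f_\delta(p)=\alpha(\delta)\cdot p-\Gamma_\delta(p)$, where
$$\Gamma_\delta(p)=\max\Big\{\sum_i\delta_it_i+(s-1)v:\ t,v\ge0,\ t_j+t_k+v\le p_i\ \forall i\Big\}.$$
Put $m_i=\min(p_j,p_k)$, $n_i=\min(p_i,p_j+p_k)$ and $d=\min_i(p_j+p_k)$. We claim that
$$\Gamma_\delta(p)=\begin{cases}\sum_i(1-\delta_i)n_i+(s-2)d&\text{if }s\ge2,\\[2pt] \delta_jn_k+\delta_kn_j+(\delta_i-\delta_j-\delta_k)m_i&\text{if }\delta_i\ge\delta_j+\delta_k,\\[2pt] \tfrac12\sum_i(\delta_j+\delta_k-\delta_i)n_i&\text{if }s\le2\text{ and }\delta_i\le\delta_j+\delta_k\text{ for all }i.\end{cases}\tag{S5}$$

Every feasible point satisfies
$$t_j+t_k+v\le n_i,\qquad t_i+v\le m_i,\qquad t_1+t_2+t_3+2v\le d.$$
Combine these inequalities with the non-negative coefficients that $n_i$, $m_i$ and $d$ have in (S5). In each case $t_i$ receives coefficient $\delta_i$. The coefficient of $v$ is $s-1$, $\delta_i$ and $s/2$ in the three cases, and each is at least $s-1$. This proves that (S5) is an upper bound.

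The bound is attained as follows.

- In the first case, label the arms so that $p_1\ge p_2\ge p_3$. Take $v=d-n_1$ and $t=(0,\ n_1-p_2,\ n_1-p_3)$. Then $t_j+t_k+v=n_i$ for all $i$, and $\sum_it_i+2v=d$.
- In the second case, take $v=0$, $t_i=m_i$, $t_j=n_k-m_i$ and $t_k=n_j-m_i$. The constraints for $p_j$ and $p_k$ clearly hold. If, say, $p_j\le p_k$, then $n_j=m_i=p_j$, so $t_j+t_k=n_k-p_j\le p_i$.
- In the third case, take $v=0$ and $t_i=(n_j+n_k-n_i)/2$. This is non-negative because $n_1,n_2,n_3$ satisfy the triangle inequalities.

*Step 4: the vertices.* By (S2),
$$V_{xx'}(\delta)=\ell(\delta)-\langle\Gamma_\delta\rangle_x-\langle\Gamma_{1-\delta}\rangle_{x'}-\sum_iq_i\max(\delta_j,\delta_k),\tag{S6}$$
where $\ell$ is affine. Use the coordinates $\xi_i=2\delta_i-1\in[-1,1]$, and let $e_i$ be the unit vectors. The cases of (S5), for $\delta$ and for $1-\delta$ together, are separated by the eight planes $\varepsilon\cdot\xi=1$, $\varepsilon\in\{\pm1\}^3$.

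If $\varepsilon$ and $\varepsilon'$ differ in at least two coordinates, then $(\varepsilon+\varepsilon')\cdot\xi\le2$. So the set of $\varepsilon$ with $\varepsilon\cdot\xi>1$ is empty, a single vertex of the cube, or two adjacent vertices. The planes accordingly cut the cube into:

- the octahedron with vertices $\pm e_i$;
- eight tetrahedra with vertices $\varepsilon,\ \varepsilon_1e_1,\ \varepsilon_2e_2,\ \varepsilon_3e_3$;
- twelve tetrahedra with vertices $\varepsilon,\ \varepsilon',\ \varepsilon_ie_i,\ \varepsilon_je_j$, where $\varepsilon$ and $\varepsilon'$ differ only in coordinate $k$.

If $K=2$, then $q=0$ and (S6) is affine on each piece. Its maximum is therefore attained at some $\varepsilon$ or $\pm e_i$.

In general, (S6) is affine on the pieces obtained by cutting further along the planes $\xi_i=\xi_j$. A new vertex arises in one of two ways.

The first is that $\xi_i-\xi_j$ takes strictly opposite signs at the two ends of an edge. This does not happen on an edge of the cube, or on an edge from $\varepsilon$ to $\varepsilon_le_l$. On the octahedron it happens only between $e_i$ and $e_j$, or between $-e_i$ and $-e_j$. This gives the points $\pm(e_i+e_j)/2$.

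The second is that the line $\xi_1=\xi_2=\xi_3$ crosses a two-dimensional face. Apart from vertices of the cube, this gives only $\pm(1,1,1)/3$.

*Step 5: evaluation.* Changing $\xi$ to $-\xi$ interchanges $x$ and $x'$. Up to this symmetry, the vertices are those in the table below. The envelopes follow from (S5) and the identity $p_i-n_i=(p_i-p_j-p_k)_+$. At most one of these three positive parts is non-zero.

| $(\delta_i,\delta_j,\delta_k)$ | $\hat f_\delta$ | $\hat f_{1-\delta}$ | $\kappa_\delta$ |
|---|---|---|---|
| $(1,1,1)$ | $\sum p-d=A$ | $0$ | $1$ |
| $(0,1,1)$ | $\sum p-n_i=B_i$ | $p_j+p_k-m_i=A_i$ | $2$ |
| $(1,\frac12,\frac12)$ | $\frac12(p_i+2p_j+2p_k-n_j-n_k)=\frac12C_i$ | $\frac12B_i$ | $\frac32$ |
| $(\frac12,\frac34,\frac34)$ | $\frac14(3\sum p-2n_i-n_j-n_k)=\frac14D_i$ | $\frac14C_i$ | $\frac54$ |
| $(\frac23,\frac23,\frac23)$ | $\frac13(2\sum p-\sum n)=\frac13E$ | $\frac16E$ | $1$ |

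The five rows turn (S3) into (I1)–(I5). The first three rows account for the points $\varepsilon$ and $\pm e_i$, which suffice when $K=2$. The last claim of the theorem is shown by Table 1. ∎

### D. Proof of Theorem 3

Let $n=Q-2$. Write the points of $\{0,1\}^n$ as $(\sigma,a,b)$, with $\sigma\in\{0,1\}$, $a\in\{0,1\}^{Q-5}$ and $b\in\{0,1\}^2$. List the $2T$ values of $a$ as $a_0,\dots,a_{2T-1}$, with consecutive values differing in one coordinate. A *square* is a two-dimensional face of $\{0,1\}^n$.

*Step 1: squares that force doubling.* For a function $\gamma$ on $\{0,1\}^n$, put
$$\lambda(a,b)=\gamma(1,a,b)-\gamma(0,a,b),\qquad\zeta_t(\gamma)=\lambda(a_t,11)-\lambda(a_t,00).$$
For each $t=0,\dots,T-1$, impose the following conditions:

- (a) $\lambda(a_{2t},10)=\lambda(a_{2t},11)$ and $\lambda(a_{2t},01)=\lambda(a_{2t},11)$;
- (b) $\lambda(a_{2t},b)=\lambda(a_{2t+1},b)$ for $b=00,10,01$;
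- (c) $\gamma(\sigma,a_{2t+1},\cdot)$ is affine for $\sigma=0,1$;
- (d) if $t<T-1$, then $\lambda(a_{2t+1},b)=\lambda(a_{2t+2},b)$ for $b=00,11$.

Each condition says that $\gamma$ is affine on a certain square. Let $\mathcal S$ be the set of these squares, so that $|\mathcal S|\le9T\le2^n$. Conditions (a)–(c) give $\zeta_{2t+1}=2\zeta_{2t}$, and (d) gives $\zeta_{2t+2}=\zeta_{2t+1}$. Hence
$$\zeta_{2T-1}(\gamma)=2^T\zeta_0(\gamma)\quad\text{whenever }\gamma\text{ is affine on every square in }\mathcal S.\tag{S7}$$
One such function $\gamma^*$, with $\zeta_0(\gamma^*)=1$, is given by
$$\gamma^*(0,a,b)=0,\qquad\gamma^*(1,a_{2t},b)=2^t\,1\{b\ne00\},\qquad\gamma^*(1,a_{2t+1},b)=2^t(b_1+b_2).$$

*Step 2: a compatible distribution.* Let $\mathcal X=\{0,1\}$ and $\mathcal Y=\{y_v:v\in\{0,1\}^n\}$. Choose distinct labels $y_F\in\mathcal Y$ for $F\in\mathcal S$. For $F\in\mathcal S$ and $v\in F$, let $(F,v)$ be the type of subject with
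$$X(z)=v_z\ \ (z\le n),\qquad X(n+1)=0,\qquad X(n+2)=1,\qquad Y(0)=y_F,\qquad Y(1)=y_v.$$
Let $P^\circ$ be generated by the uniform mixture of these types.

Consider a linear inequality $\sum_{z,x,y}c_z(x,y)p_z(x,y)\le\kappa$. It holds for all compatible $P$ if and only if every type of subject has score $\sum_zc_z\{X(z),Y(X(z))\}$ at most $\kappa$. The score of $(F,v)$ is
$$\Big[c_{n+1}(0,y_F)+\sum_{z\le n}(1-v_z)c_z(0,y_F)\Big]+\gamma_c(v),\qquad\gamma_c(v):=c_{n+2}(1,y_v)+\sum_{z\le n}v_zc_z(1,y_v).$$
Suppose the inequality is valid and holds with equality at $P^\circ$. Then every type $(F,v)$ has score $\kappa$. For fixed $F$ the bracket is affine in $v$, so $\gamma_c$ is affine on $F$. Thus (S7) applies to $\gamma_c$.

*Step 3: a valid inequality with $\zeta_0\neq0$.* For each $v$, choose an affine function $\ell_v\le\gamma^*$ on $\{0,1\}^n$ that equals $\gamma^*$ at $v$. For each $F\in\mathcal S$, choose an affine function $\ell_F\le-\gamma^*$ that equals $-\gamma^*$ on $F$. To construct them, extend the prescribed values affinely and subtract a large multiple of the Hamming distance to $v$ or $F$. That distance is affine on the cube.

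Define $c^*$ so that, for all $u\in\{0,1\}^n$,
$$c^*_{n+2}(1,y_v)+\sum_{z\le n}u_zc^*_z(1,y_v)=\ell_v(u),\qquad c^*_{n+1}(0,y_F)+\sum_{z\le n}(1-u_z)c^*_z(0,y_F)=\ell_F(u).$$
Set all remaining entries of $c^*$ equal to a large negative number.

A type that uses a remaining entry has negative score. Any other type has a score of the form $\ell_F(u)+\ell_v(u)\le0$, and the types $(F,v)$ have score $0$. So $c^*$ defines a valid inequality that holds with equality at $P^\circ$. Moreover $\gamma_{c^*}=\gamma^*$.

*Step 4: conclusion.* Take any finite sharp linear system. The point $P^\circ$ maximizes $c^*$ over its solutions. By linear programming duality, $c^*$ is a linear combination of the normalization constraints and of constraints active at $P^\circ$.

The linear functional $c\mapsto\zeta_0(\gamma_c)$ equals $1$ at $c^*$. It vanishes on a normalization constraint, because $\gamma_c$ is then affine on the whole cube. It vanishes on an active non-negativity constraint, because it involves only cells of positive probability under $P^\circ$. Hence some inequality $c$ of the system is active at $P^\circ$ and has $\zeta_0(\gamma_c)\ne0$.

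For part 1, $\zeta_0(\gamma_c)$ is a non-zero integer. By (S7), $|\zeta_{2T-1}(\gamma_c)|\ge2^T$. This quantity is a signed sum of at most $4Q$ coefficients, which proves the claim.

For part 2, take a sharp list of integer templates with bounded entries. Such a list is finite. In an instance of (2), let $h_0$ and $h_1$ be the functions placed at levels $0$ and $1$, taken to be zero if none is placed there. By (1), this instance is equivalent to finitely many linear inequalities with bound $\kappa(h)$. In each of them, $c(x,y)$ is a vertex of $\{a:a(S)\le h_x(S)\ \forall S\}$.

Apply the argument above to the resulting system. For the type $(F,v)$, let $S_0$ and $S_1$ be the sets of arms in which the treatment is $0$ and $1$. The active inequality satisfies
$$\kappa(h)=\sum_{z\in S_0}c_z(0,y_F)+\gamma_c(v)\le h_0(S_0)+h_1(S_1)\le\kappa(h),$$
where the two summands are bounded by $h_0(S_0)$ and $h_1(S_1)$ respectively. So $\gamma_c(v)=h_1(S_1)$. Therefore $\zeta_0(\gamma_c)$ is a non-zero integer, and $\zeta_{2T-1}(\gamma_c)$ is a signed sum of four values of $h_1$. By (S7), $H_Q\ge2^T/4$.

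Finally, Theorem 1 gives $\log_2H_Q=O(2^QQ^3\log Q)$. ∎

### E. Proof of Theorem 4

For any distribution that generates $P$, with associated matched pair $(w,\pi)$,
$$\sum_x\sup\varphi_x-\tau=\sum_{x}\sum_{S\ne\emptyset}\int\psi_xw_{x,S}\,d\mu+\sum_xE\big[\psi_x\{Y(x)\}\,1\{S_x(G)=\emptyset\}\big].$$
The last sum is non-negative. For any matched pair, the construction in Section A makes it arbitrarily small, since $Y(x)$ is unrestricted when $S_x(G)=\emptyset$. Formula (3) now follows from (S1).

Suppose $|\mathcal Y|=M$. In the space of families $h$, which has dimension $K(2^Q-1)$, take the following hyperplanes:

- the zero sets of the reduced costs of each $h_x^y$;
- the sets on which two distinct strata have equal values in $\kappa_{\mathcal X}$;
- the coordinate hyperplanes.

For fixed $Q$ and $K$ there are $O(M)$ of them, and they do not depend on $P$. As in Section B, the bracket in (3) is affine on each cell of this arrangement. Each cell is a pointed polyhedron, and the bracket is bounded above by (S1) because $P$ is compatible. Its supremum is therefore attained at a vertex of the arrangement. There are $O(M^{K(2^Q-1)})$ such vertices. ∎
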